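\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\argmin}{argmin}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{The game theoretic $p$-Laplacian and semi-supervised learning when $p\leq d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

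\begin{document}
\maketitle

\begin{abstract}
Learning from finitely many labels with the game theoretic $p$-Laplacian is known to have a nontrivial continuum limit when $p$ exceeds the dimension $d$. We find the limit when $2<p\le d$. The learned function collapses to an explicit weighted $p$-mean of the labels, which answers a question of Calder. The labels are nevertheless retained: after centering and rescaling, the learned function converges to the solution of a weighted $p$-Poisson equation with a point source at each label. For $2<p<d$ we also find the limit for a growing number $m$ of noisy labels placed on a grid. There is a transition at $m\sim h^{p-d}$, where $h$ is the length scale of the graph. Below it the limit is constant, at it the limit solves a $p$-Laplace regularized regression problem, and above it the algorithm recovers the Bayes classifier, although it fits every noisy label exactly.
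\end{abstract}

\section{Introduction}

Graph-based semi-supervised learning extends a few labels to a large data set by solving an elliptic equation on a graph built from the data. The classical choice is the graph Laplace equation \cite{zgl}. When labels are scarce its solution is almost constant away from the labeled vertices \cite{nsz}, and this led to the proposal to use a $p$-Laplacian instead \cite{elalaoui}.

The theory behind this proposal requires $p>d$, where $d$ is the intrinsic dimension of the data. In that range points have positive $p$-capacity. Slep\v cev and Thorpe \cite{st} treated the variational graph $p$-Laplacian. Calder \cite{calder} proved that solutions of the game theoretic graph $p$-Laplace equation with finitely many labels converge to the solution of
\begin{equation}\label{eq:plap}
\div(f^2|\nabla u|^{p-2}\nabla u)=0
\end{equation}
that takes the given values at the labels, where $f$ is the density of the data.

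The condition $p>d$ is severe. Even for handwritten digits $d$ is estimated to exceed $10$ (see \cite{calder}), while moderate values of $p$ already improve on $p=2$ in experiments \cite{fcl}. For $p\le d$, Calder conjectured that the learned function converges to a constant, and asked for its value \cite[Remark 2]{calder}. Behind this lie two larger questions. Does the algorithm learn anything when $p\le d$? How does the answer change as labels are added?

Much of what is known concerns $p=2$. A random walk heuristic predicts that the constant is the degree-weighted mean of the labels \cite{cst,ccts}. In \cite{ccts} it was observed that subtracting this constant greatly improves classification. This motivated Poisson learning, in which labels enter as point sources, and whose continuum limit was established in \cite{bcmhy}. Calder, Slep\v cev and Thorpe \cite{cst} studied the label rate that Laplace learning needs. They raise both noisy labels and the game theoretic $p$-Laplacian as problems for future work. For the game theoretic operator with general $p\ge2$, Arroyo, Blanc and Parviainen \cite{abp} proved H\"older estimates and convergence for boundary value problems in regular domains, and Calder and Drenska \cite{cd} obtained first consistency results from the tug-of-war game. These works do not identify the effect of an isolated label when $p\le d$.

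In this paper we show that an isolated label acts as a point source, and we compute its strength. If the solution is close to $c$ around a label $y$ with value $g(y)$, then the strength is proportional to
\begin{equation}\label{eq:strength}
f(y)^2|g(y)-c|^{p-2}(g(y)-c).
\end{equation}
With finitely many labels, the sources must sum to zero. This determines the constant, and the sources then determine the next term in the expansion. With many labels, the sources add up to a fidelity term, which averages out the noise in the labels.

This fidelity term is an analogue of the ``strange term'' of Cioranescu and Murat \cite{cm} for perforated domains; see \cite{dmm,tang} for the $p$-Laplacian. Those results rely on the divergence structure of the equation. The game theoretic graph $p$-Laplacian has no such structure, and there is no discrete flux to sum. We recover the flux only in blow-up limits, and use the maximum principle to carry it from one scale to the next.

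\subsection{Main results}

We use the model of \cite{calder}. Let $X_n$ consist of $n$ independent samples from a positive density $f\in C^2(\T^d)$ on the torus $\T^d=\R^d/\Z^d$. Let $\O_n\subset\T^d$ be a deterministic finite set of labeled points, with labels $g:\O_n\to[-1,1]$, and put $\X_n=X_n\cup\O_n$. The kernel $\Phi:[0,\infty)\to[0,\infty)$ is $C^2$, with $\Phi\ge1$ on $[0,1]$ and $\Phi=0$ on $[2,\infty)$. We assume that for some $\tau_0\in(0,2)$ and $c_0>0$,
\begin{equation}\label{eq:kernel}
\tau\Phi(\tau)+c_0(\tau-\tau_0)^2\le\tau_0\Phi(\tau_0)\quad\text{for }0\le\tau\le2.
\end{equation}
Set $w_n(x,y)=\Phi(|x-y|/h_n)$ and $d_n(x)=\sum_{y\in\X_n}w_n(x,y)$. The game theoretic graph $p$-Laplacian is
\begin{equation}\label{eq:Ln}
\begin{split}
L_nu(x)={}&\frac1{d_n(x)}\sum_{y\in\X_n}w_n(x,y)(u(y)-u(x))\\
&+\mu\Big[\max_{y\in\X_n}w_n(x,y)(u(y)-u(x))+\min_{y\in\X_n}w_n(x,y)(u(y)-u(x))\Big],
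\end{split}
\end{equation}
where
\[\mu=\frac{(p-2)\sigma}{\tau_0^2\Phi(\tau_0)}\quad\text{and}\quad\sigma=\frac{\int\Phi(|z|)z_1^2\,dz}{2\int\Phi(|z|)\,dz}.\]
The learned function $u_n$ is the solution of
\begin{equation}\label{eq:bvp}
L_nu_n=0\ \text{ in }X_n,\qquad u_n=g\ \text{ on }\O_n.
\end{equation}
Throughout the paper we assume that
\begin{equation}\label{eq:h}
h_n\to0\quad\text{and}\quad\frac{nh_n^{\max\{d+2,\,3d/2\}}}{\log n}\to\infty.
\end{equation}
This is implied by the hypothesis of \cite{calder}, which has $d+4$ in place of $d+2$.

For a scalar or vector $t$ write $\psi(t)=|t|^{p-2}t$, so that $\Delta_pu=\div\psi(\nabla u)$. Let $p'=p/(p-1)$ and $\gamma=(d-p)/(p-1)$. The fundamental solution of $-\Delta_p$ is $\Gamma(x)=\Gamma(|x|)$, where
\[\Gamma(r)=|S^{d-1}|^{-\frac1{p-1}}\begin{cases}\gamma^{-1}r^{-\gamma},&p<d,\\ \log(1/r),&p=d.\end{cases}\]
The size of the signal sent out by one label turns out to be
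\begin{equation}\label{eq:eps}
\eps_n=\begin{cases}\kappa h_n^\gamma,&p<d,\\ 1/\Gamma(h_n),&p=d.\end{cases}
\end{equation}
Here $\kappa>0$ depends only on $p$, $d$ and $\Phi$, and is constructed in Theorem \ref{thm:capacity}.

Our first result treats finitely many labels. We write $\langle u_n\rangle=\frac1n\sum_{x\in X_n}u_n(x)$.

\begin{theorem}\label{thm:finite}
Let $2<p\le d$, and let $\O_n=\O\ne\varnothing$ and $g$ be fixed. Set
\begin{equation}\label{eq:c}
c_*=\argmin_{c\in\R}\sum_{y\in\O}f(y)^2|g(y)-c|^p.
\end{equation}
With probability one, $\langle u_n\rangle\to c_*$ and
\[\frac{u_n-\langle u_n\rangle}{\eps_n}\longrightarrow w\quad\text{locally uniformly in }\T^d\setminus\O.\]
In particular $u_n\to c_*$ locally uniformly in $\T^d\setminus\O$. The limit $w\in C^1(\T^d\setminus\O)$ is the unique distributional solution of
\begin{equation}\label{eq:poisson}
-\div(f^2|\nabla w|^{p-2}\nabla w)=\sum_{y\in\O}f(y)^2\psi(g(y)-c_*)\,\delta_y\ \text{ in }\T^d,\qquad\int_{\T^d}wf\,dx=0,
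\end{equation}
such that, as $x\to y\in\O$, the difference $w(x)-(g(y)-c_*)\Gamma(x-y)$ is $o(\Gamma(x-y))$ if $p<d$, and is bounded if $p=d$.
\end{theorem}

Next we let the number of labels grow and allow noise. Let $\O_n=s_n\Z^d/\Z^d$, where $1/s_n$ is an integer, so that there are $m_n=s_n^{-d}$ labels. The values $g(y)$ are independent of each other and of $X_n$, and $g(y)$ has law $\nu_y$. Here $(\nu_x)_{x\in\T^d}$ is a weakly continuous family of probability measures on $[-1,1]$. Write
\[\mathcal R(x,c)=\int|t-c|^p\,d\nu_x(t).\]
For $0<\Lambda<\infty$ let $u_\Lambda$ be the minimizer in $W^{1,p}(\T^d)$ of
\begin{equation}\label{eq:regression}
\int_{\T^d}f^2\big(|\nabla u|^p+\Lambda\,\mathcal R(x,u(x))\big)\,dx.
\end{equation}
At the endpoints, let $u_0$ be the constant $\argmin_c\int f^2\mathcal R(x,c)\,dx$, and let $u_\infty(x)=\argmin_c\mathcal R(x,c)$.

\begin{theorem}\label{thm:many}
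Let $2<p<d$. Suppose that $s_n\to0$, $s_n/h_n\to\infty$, and
\[\Lambda_n:=m_n\eps_n^{p-1}=\kappa^{p-1}m_nh_n^{d-p}\longrightarrow\Lambda\in[0,\infty].\]
Then
\[\frac1n\sum_{x\in X_n}|u_n(x)-u_\Lambda(x)|\longrightarrow0\quad\text{in probability.}\]
If $\Lambda<\infty$, the maximum of $|u_n-u_\Lambda|$ over the vertices at distance at least $s_n/4$ from $\O_n$ also tends to zero in probability.
\end{theorem}

\begin{remark}
Suppose that $g=\pm1$ on $\O_\pm\neq\varnothing$ in Theorem \ref{thm:finite}, and let $A_\pm=\sum_{y\in\O_\pm}f(y)^2$. If $A_+\ne A_-$, thresholding $u_n$ at zero asymptotically puts all the data in one class. Thresholding at $\langle u_n\rangle$ gives instead the sign of $w$, wherever $w\neq0$. The source in \eqref{eq:poisson} is then a positive multiple of
\[\frac1{A_+}\sum_{y\in\O_+}f(y)^2\delta_y-\frac1{A_-}\sum_{y\in\O_-}f(y)^2\delta_y.\]
So the centered algorithm is a nonlinear form of Poisson learning, and it has a nondegenerate limit without the assumption $p>d$.
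\end{remark}

\begin{remark}
Suppose that the labels in Theorem \ref{thm:many} are $\pm1$, with $\nu_x(\{1\})=\pi(x)$. Then $u_\infty$ has the sign of $2\pi-1$. Hence the excess risk of the classifier $\operatorname{sign}(u_n)$ on $X_n$ tends to zero in probability when $h_n^{p-d}\ll m_n\ll h_n^{-d}$. The noise is absorbed in spikes of width $O(h_n)$.
\end{remark}

\begin{remark}
When $p=2$ the constant has weights $f(y)$ instead of $f(y)^2$. We check this in the appendix, which completes the answer to \cite[Remark 2]{calder}. The discontinuity has a simple cause. For $p=2$ a label competes with about $nh_n^df(y)$ other neighbors in an average. For $p>2$ it acts through the maximum and minimum in \eqref{eq:Ln}, where its weight does not depend on $f$.
\end{remark}

\begin{remark}
Our proofs use compactness and give no rates. Theorem \ref{thm:many} uses the separation of the labels, and does not cover labels at independent random locations.
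\end{remark}

Section \ref{sec:cons} contains the consistency estimates, and Section \ref{sec:reg} the compactness results. In Section \ref{sec:cap} we construct $\kappa$ and describe the solution near one label. Theorems \ref{thm:finite} and \ref{thm:many} are proved in Sections \ref{sec:finite} and \ref{sec:many}.

\section{Consistency}\label{sec:cons}

Except in the appendix, $2<p\le d$. We write $h=h_n$, and all statements about the graph are for large $n$. Rescaled graph functions $v_n$ are defined on finite sets that become dense. Their \emph{upper limit} is
\[v(z)=\sup\{\limsup v_n(z_n):z_n\to z\}.\]
It is upper semicontinuous and may equal $-\infty$. Only unlabeled vertices are used in such limits.

\subsection{Concentration of measure}

\begin{lemma}\label{lem:sample}
There is a sequence $\eta_n\to0$, with $\eta_n\ge h$, such that the following hold almost surely for large $n$.
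\begin{enumerate}
\item[(i)] If $\T^d$ is split into cubes of side $1/\lceil h^{-1-1/d}\rceil$, each cube $Q$ contains $(1+O(\eta_n))n\int_Qf$ points of $X_n$.
\item[(ii)] The radius $r_n=\max_{x\in\T^d}\dist(x,X_n)$ satisfies $r_n^2\le\eta_nh^3$.
\item[(iii)] For all $x\in X_n$ and all multi-indices $|\alpha|\le2$,
\[\Big|\frac1{nh^d}\sum_{y\in X_n}w_n(x,y)\Big(\frac{y-x}h\Big)^\alpha-\int\Phi(|z|)z^\alpha f(x+hz)\,dz\Big|\le\eta_nh.\]
\end{enumerate}
\end{lemma}
\begin{proof}
We use Bernstein's inequality (see \cite[Lemma 1]{calder}) and a union bound, conditioning on $x$ in (iii). If $\eta_n\ge C(\log n/(nh^{d+2}))^{1/2}$, then (i) and (iii) fail with probability $O(n^{-2})$. Outside an event of the same size, $r_n\le C(\log n/n)^{1/d}$. Now apply \eqref{eq:h} and the Borel--Cantelli lemma.
\end{proof}

From now on we fix a realization of the samples for which Lemma \ref{lem:sample} holds. The graph is then connected, so \eqref{eq:bvp} has a unique solution, and $|u_n|\le1$ \cite[Theorem 4]{calder}. We have $L_n(au+b)=aL_nu$ for all $a,b\in\R$. The operator is also monotone:
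\begin{equation}\label{eq:mono}
\text{if $u-v$ attains its maximum over $\X_n\cap B(x,2h)$ at $x$, then }L_nu(x)\le L_nv(x).
\end{equation}
Thus $u_n-v$ has no such maximum at a point of $X_n$ where $L_nv<0$.

\subsection{Consistency of the game theoretic $p$-Laplacian}

Where $\nabla\chi\ne0$, let
\[\cN\chi=\Delta\chi+(p-2)\frac{\nabla\chi\cdot\nabla^2\chi\nabla\chi}{|\nabla\chi|^2}=|\nabla\chi|^{2-p}\Delta_p\chi.\]
At scale $h$ the graph operator is described by the following operator on $C(\R^d)$:
\begin{equation}\label{eq:nonlocal}
\begin{split}
\L V(z)={}&\frac{\int\Phi(|y-z|)(V(y)-V(z))\,dy}{\int\Phi(|y|)\,dy}\\
&+\mu\Big[\max_{y}\Phi(|y-z|)(V(y)-V(z))+\min_{y}\Phi(|y-z|)(V(y)-V(z))\Big].
\end{split}
\end{equation}
A label of value $b$ at the origin adds the competitor $\Phi(|z|)(b-V(z))$ to both the maximum and the minimum. We denote the resulting operator by $\L_b$. It agrees with $\L$ for $|z|\ge2$.

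\begin{lemma}\label{lem:cons}
Let $x\in X_n$ with $\dist(x,\O_n)>2h$. Let $\phi=\chi((\cdot-x_0)/\ell)$ and $z=(x-x_0)/\ell$, where $\ell>0$ and $\chi$ is $C^3$. Suppose $q=\nabla\chi(z)\ne0$, and let $M_k=\sup_{B(z,2h/\ell)}|\nabla^k\chi|$. Then
\[\Big|\frac{\ell^2}{\sigma h^2}L_n\phi(x)-\cN\chi(z)-2\ell\nabla\log f(x)\cdot q\Big|\le C\ell\eta_n|q|+C\frac h\ell\Big(M_3+\frac{M_2^2}{|q|}\Big).\]
Likewise $|\sigma^{-1}\L\chi(z)-\cN\chi(z)|\le C(M_3+M_2^2/|q|)$, with suprema over $B(z,2)$.
\end{lemma}
\begin{proof}
By scaling we may take $\ell=1$. Let $e=q/|q|$, $t_2=hM_2/|q|$ and $t_3=h^2M_3/|q|$. For $|y|\le2$,
\[\frac{\phi(x+hy)-\phi(x)}{h|q|}=e\cdot y+\tfrac12y\cdot Ay+O(t_3),\qquad A=\frac{h\nabla^2\phi(x)}{|q|}.\]
We divide each term of \eqref{eq:Ln} by $h|q|$. By Lemma \ref{lem:sample}(iii) and a Taylor expansion of $f$, the average becomes
\[\sigma\big(\operatorname{Tr}A+2h\nabla\log f(x)\cdot e\big)+O(\eta_nh+t_2^2+t_3).\]
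By \eqref{eq:kernel} and the smoothness of $\Phi$,
\[c|y-\tau_0e|^2\le\tau_0\Phi(\tau_0)-\Phi(|y|)\,e\cdot y\le C|y-\tau_0e|^2\quad\text{for }|y|\le2.\]
Also, $\Phi(|y|)\,y\cdot Ay$ has Lipschitz constant at most $Ct_2$. Hence the maximum becomes
\[\tau_0\Phi(\tau_0)+\tfrac12\tau_0^2\Phi(\tau_0)\,e\cdot Ae+O(t_2^2+t_3+r_n^2/h^2).\]
Here the upper bound follows from Young's inequality, and the lower bound from choosing a vertex within $r_n$ of $x+h\tau_0e$. Applying this to $-\phi$ gives the minimum. We add the three terms and use Lemma \ref{lem:sample}(ii). The proof for $\L$ is the same, with no sampling error.
\end{proof}

\subsection{Viscosity and weak solutions}

An upper semicontinuous $v$ is a viscosity subsolution of $-\div(f^2\psi(\nabla v))=H(x,v)$ if
\[-\div(f^2\psi(\nabla\phi))(x)\le H(x,v(x))\]
whenever $\phi$ is smooth and $v-\phi$ has a finite local maximum at $x$. Since $p>2$, the left side is zero when $\nabla\phi(x)=0$.

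\begin{lemma}\label{lem:relaxed}
Let $\ell_n/h\to\infty$ and $a_n>0$. Suppose that $v_n(z)=(u_n(x_n+\ell_nz)-c_n)/a_n$ is locally bounded above in an open set $\Omega$, and that each compact subset of $\Omega$ is eventually free of rescaled labels. If $\ell_n\to0$, the upper limit $v$ is a viscosity subsolution of $-\Delta_pv=0$ in $\Omega$. If $\ell_n=1$ and $x_n=0$, it is a viscosity subsolution of $-\div(f^2\psi(\nabla v))=0$.
\end{lemma}
\begin{proof}
This is the argument of \cite{bs}. Suppose $v-\chi$ has a strict local maximum at $z$, with $\nabla\chi(z)\neq0$. Along a subsequence, $v_n-\chi$ attains its maximum over a fixed ball at points tending to $z$. Apply \eqref{eq:mono} and Lemma \ref{lem:cons} at these points.
\end{proof}

We will use two standard facts.
\begin{enumerate}
\item[(P1)] Let $a$ be positive and Lipschitz. Weak solutions of $\div(a\psi(\nabla v))=0$ in $B(0,2)$ satisfy $\|\nabla v\|_{C^{0,\alpha}(B(0,1))}\le C\osc v$. The constants $C,\alpha>0$ depend only on $p$, $d$ and the bounds on $a$, $1/a$ and $\nabla a$. Weak solutions with bounded right side are $C^1$ \cite{dib,tolk}.
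\item[(P2)] A viscosity subsolution $v\not\equiv-\infty$ of $-\Delta_pv=0$ in a connected open set is $p$-subharmonic \cite{jlm}. So it is finite almost everywhere, it obeys the comparison principle with $p$-harmonic functions, and each $\max\{v,-M\}$ is a weak subsolution in $W^{1,p}_{loc}$ \cite[Chapter 7]{hkm}.
\end{enumerate}
The next lemma allows weak solutions as test functions. Its proof follows \cite{jj}.

\begin{lemma}\label{lem:weaktest}
Let $\Omega$ be a ball or $\T^d$, and let $H$ and $\theta$ be continuous. Let $v$ be upper semicontinuous on $\overline\Omega$ and a viscosity subsolution of $-\div(f^2\psi(\nabla v))=H(x,v)$ in $\Omega$. Let $Z\in C(\overline\Omega)$ be a weak solution of $-\div(f^2\psi(\nabla Z))=\theta$. If $M=\max(v-Z)$ is finite and is not attained on $\partial\Omega$, then $H(x,v(x))\ge\theta(x)$ at some maximum point.
\end{lemma}
\begin{proof}
Otherwise there is $\delta>0$ such that $K=\{v-Z\ge M-2\delta\}$ is a compact subset of $\Omega$ on which $H(x,v)\le\theta-2\delta$. Define
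\[v^\epsilon(x)=\max_{x'}\Big(v(x')-\frac{|x-x'|^2}{2\epsilon}\Big),\qquad\zeta=(v^\epsilon-Z-M+\delta)_+.\]
If $\zeta(x)>0$ and $\epsilon$ is small, a maximizer $x'$ satisfies $|x-x'|\le C\sqrt\epsilon$ and lies in $K$. The function $v^\epsilon$ is semiconvex. At almost every $x$ it has a second order expansion, whose coefficients form a superjet of $v$ at $x'$. Since $\nabla\log f$ is Lipschitz, it follows that
\[-\div(f^2\psi(\nabla v^\epsilon))\le\theta-\delta+C\sqrt\epsilon\,|\nabla v^\epsilon|^{p-1}\quad\text{a.e. in }\{\zeta>0\}.\]
By semiconvexity, mollification and Fatou's lemma, this also holds weakly. We test with $\zeta$ and subtract the equation for $Z$. As $\zeta$ and $\nabla Z$ are bounded on $\{\zeta>0\}$, we get
\[c\int|\nabla\zeta|^p+\delta\int\zeta\le C\sqrt\epsilon\int(|\nabla\zeta|^p+\zeta).\]
So $\zeta\equiv0$ for small $\epsilon$. But $\zeta\ge\delta$ at a maximum point of $v-Z$.
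\end{proof}

In particular, a continuous viscosity solution $v$ of \eqref{eq:plap} is a weak solution. Indeed, on a ball $v$ lies below every weak solution with constant right side $\theta>0$ and larger smooth boundary values. Letting $\theta\to0$, and arguing in the same way from below, shows that $v$ is a uniform limit of weak solutions of \eqref{eq:plap}.

\section{Regularity}\label{sec:reg}

The barrier used for regularity in \cite{calder} needs $p>d$. We use a blow-up argument instead, starting at scale $h$.

\begin{lemma}\label{lem:micro}
Let $v_n=(u_n-c_n)/a_n$ be bounded on $\X_n\cap B(x_n,Rh)$ for each $R$, uniformly for large $n$. Suppose that either $\dist(x_n,\O_n)/h\to\infty$, or else $x_n\in\O_n$, $v_n(x_n)\to b$ and $\dist(x_n,\O_n\setminus\{x_n\})/h\to\infty$. Then a subsequence of $v_n(x_n+hz)$ converges locally uniformly to a continuous solution of $\L V=0$ in $\R^d$, or of $\L_bV=0$, respectively.
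\end{lemma}
\begin{proof}
Let $S(x,t)$ be the right side of \eqref{eq:Ln} with each increment $u(y)-u(x)$ replaced by $v_n(y)-t$. Then $S(x,v_n(x))=0$, and $S$ decreases in $t$ with slope at most $-1$. Let $x,x'\in X_n$ with $|x-x'|\le h$. Since $\Phi$ is Lipschitz, Lemma \ref{lem:sample}(i) gives
\begin{equation}\label{eq:lip}
|v_n(x)-v_n(x')|\le|S(x',v_n(x))-S(x,v_n(x))|\le C\frac{|x-x'|}h\osc_{\X_n\cap B(x,3h)}v_n.
\end{equation}
The Arzel\`a--Ascoli theorem provides the subsequence. The averages converge by Lemma \ref{lem:sample}(i), and the label contributes only $O(1/(nh^d))$ to them. The maximum and minimum converge because $r_n/h\to0$.
\end{proof}

The proof of \eqref{eq:lip} also applies to $\L$ and $\L_b$. These operators have a \emph{strong maximum principle}: if $\L_bV\ge\L_{b'}W$ in $\R^d$ and $V-W$ attains a global maximum $M\ge b-b'$, then $V-W\equiv M$. Indeed, at a maximum point $z$ each of the three terms for $V$ is at most the corresponding term for $W$. The integrals are therefore equal, so $V-W=M$ on $B(z,1)$. The same holds for $\L$, with no condition on $M$.

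\begin{lemma}\label{lem:liouville}
If $\L V=0$ in $\R^d$ and $|V(z)-V(z')|\le C(1+|z-z'|)^{1/2}$ for all $z,z'$, then $V$ is constant.
\end{lemma}
\begin{proof}
We use the argument of Choquet and Deny \cite{chd}. By \eqref{eq:lip}, $V$ is Lipschitz. Fix $e\in\R^d$, let $M=\sup(V(\cdot+e)-V)$, and take a maximizing sequence $z_k$. A subsequence of $V(z_k+\cdot)-V(z_k)$ converges to a solution $W$ for which $W(\cdot+e)-W$ attains its maximum $M$. By the strong maximum principle, $W(ke)=kM$ for all integers $k$. The growth bound forces $M=0$, and $e$ was arbitrary.
\end{proof}

\begin{lemma}\label{lem:macro}
Let $\O_n=\O$ be fixed, and let $v_n=(u_n-c_n)/a_n$ be locally bounded in $\T^d\setminus\O$. Then a subsequence converges locally uniformly to a weak solution of \eqref{eq:plap} in $\T^d\setminus\O$.
\end{lemma}
\begin{proof}
We argue by scaling, as in \cite{simon}. Fix a ball $B$ whose closure misses $\O$, and let
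\[S_n=\max_{x,x'\in X_n\cap B}\dist(\{x,x'\},\partial B)^{1/2}\,\frac{|v_n(x)-v_n(x')|}{(|x-x'|+h)^{1/2}}.\]
By the Arzel\`a--Ascoli theorem and Lemmas \ref{lem:relaxed} and \ref{lem:weaktest}, it suffices to show that $S_n$ is bounded.

Suppose $S_n\to\infty$ along a subsequence. Let $x_n,x_n'$ attain the maximum, and set $\ell_n=|x_n-x_n'|+h$. Since $v_n$ is bounded on $B$, we have $\dist(x_n,\partial B)/\ell_n\to\infty$. The functions
\[V_n(z)=\frac{v_n(x_n+\ell_nz)-v_n(x_n)}{|v_n(x_n')-v_n(x_n)|}\]
have oscillation at least $1$ on $B(0,1)$. On bounded sets they satisfy
\[|V_n(z)-V_n(z')|\le(1+o(1))(|z-z'|+h/\ell_n)^{1/2}.\]
If $\ell_n/h$ is bounded along a subsequence, Lemma \ref{lem:micro} gives a limit that contradicts Lemma \ref{lem:liouville}. Otherwise Lemma \ref{lem:relaxed} and (P2) give a nonconstant entire $p$-harmonic limit with $|V(z)-V(z')|\le|z-z'|^{1/2}$. This contradicts (P1), applied on large balls.
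\end{proof}

\section{The capacity of a label}\label{sec:cap}

We need radial barriers that keep the coefficient of $\Gamma$ accurate over all scales between $h$ and $1$. For constants $A,R>0$ define
\[\Psi_\pm(r)=\int_r^{2R}|\Gamma'(t)|\,e^{\pm A(t-h/t)}\,dt,\qquad\Theta_\pm(r)=\int_r^{\infty}|\Gamma'(t)|\,e^{\mp A/t}\,dt.\]
When $p=d$, the upper limit in $\Theta_\pm$ is replaced by $1$. We view these also as radial functions.

\begin{lemma}\label{lem:barrier}
There are $A$, $K_0\ge4$ and $r_0\le1/8$ with the following properties. If $x\in X_n$, $\dist(x,\O_n)>2h$ and $K_0h\le|x-y|\le r_0$, then $\pm L_n\Psi_\pm(\cdot-y)(x)<0$. If $|z|\ge K_0$, then $\pm\L\Theta_\pm(z)<0$.
\end{lemma}
\begin{proof}
Let $r=|x-y|$. For radial functions, $\cN\Psi=(p-1)\Psi''+(d-1)\Psi'/r$. Therefore
\[\cN\Psi_\pm=\mp(p-1)A\Big(1+\frac h{r^2}\Big)|\Psi_\pm'|.\]
Suppose that $r\ge4h$ and that $A(t+h/t)\le1$ on $[r/2,2r]$. In Lemma \ref{lem:cons} with $\ell=1$ we then have $M_2\le C|q|/r$ and $M_3\le C|q|/r^2$. So the drift and the error are at most $C(1+h/r^2)|\Psi'_\pm|$, with $C$ independent of $A$. Choose $A>C$, then $K_0$ large and $r_0$ small. For $\Theta_\pm$, replace $1+h/r^2$ by $1/r^2$.
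\end{proof}

\begin{theorem}\label{thm:capacity}
If $p<d$, there is a unique continuous solution $U$ of $\L_1U=0$ in $\R^d$ that vanishes at infinity. It is positive, and
\[\kappa:=\lim_{|z|\to\infty}\frac{U(z)}{\Gamma(z)}\]
exists and belongs to $(0,\infty)$. If $p=d$, every bounded continuous solution of $\L_bV=0$ in $\R^d$ equals $b$.
\end{theorem}
\begin{proof}
1. Let $p<d$. For continuous $V$ with values in $[0,1]$, let $TV(z)$ be the unique $t$ for which $\L_1V(z)$ vanishes when $t$ is subtracted in place of $V(z)$ in every increment. The map $T$ is monotone and continuous under locally uniform convergence. As in \eqref{eq:lip}, its images are uniformly Lipschitz with values in $[0,1]$.

By Lemma \ref{lem:barrier}, $W=\min\{1,\Theta_+/\Theta_+(K_0)\}$ satisfies $TW\le W$. So $T^k0$ increases to a solution with $0\le U\le W$. The strong maximum principle shows that $U$ is unique, and hence radial. It also gives $U>0$, because the zero function is not a solution.

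2. For $R\ge K_0$, let $M_R$ be the maximum of $U/\Theta_+$ and $m_R$ the minimum of $U/\Theta_-$ on the shell $R\le|z|\le R+2$. By Lemma \ref{lem:barrier} and monotonicity, $m_R\Theta_-\le U\le M_R\Theta_+$ for $|z|\ge R$. Since $\Theta_\pm/\Gamma\to1$ at infinity,
\[0<m_R\le\liminf_{|z|\to\infty}U/\Gamma\le\limsup_{|z|\to\infty}U/\Gamma\le M_R.\]
As $R\to\infty$, the functions $U(Re_1+\cdot)/\Gamma(R)$ are precompact by \eqref{eq:lip}. Each limit is a bounded entire solution of $\L V=0$, and so is constant by Lemma \ref{lem:liouville}. Since $U$ is radial, $M_R-m_R\to0$.

3. Let $p=d$. The function $-\Theta_-$ is a strict supersolution for $|z|\ge K_0$ and tends to $+\infty$. Comparing $V$ with small multiples of it shows that $\sup V$ is attained in $\overline{B(0,K_0)}$. If $\sup V>b$, the strong maximum principle makes $V$ constant, and then $\L_bV(0)<0$. So $V\le b$, and likewise $V\ge b$.
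\end{proof}

The next lemma carries this information from scale $h$ to any larger scale.

\begin{lemma}\label{lem:match}
Let $y_n\in\O_n$. Let $R_n\le r_0$ satisfy $R_n/h\to\infty$, with $R_n$ constant if $p=d$, and suppose $B(y_n,2R_n)$ contains no other label. Let $c_n$ be a bounded sequence with $u_n\le c_n$ on the shell $R_n\le|x-y_n|\le R_n+2h$.
\begin{enumerate}
\item[(a)] In $B(y_n,R_n)$ we have $u_n(x)\le c_n+C\eps_n\Gamma(\max\{|x-y_n|,h\})$, where $C$ depends on the sequences only through $\sup|c_n|$.
\item[(b)] If $\limsup(g(y_n)-c_n)\le b$, then the upper limit $v$ of
\[\frac{u_n(y_n+R_nz)-c_n}{\eps_nR_n^{-\gamma}}\]
satisfies $v(z)\le b\Gamma(z)+o(\Gamma(z))$ as $z\to0$. If $p=d$, then $v(z)\le b\Gamma(z)+C$ near $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We take $R=R_n$ in $\Psi_\pm$, and center these functions at $y_n$.

(a) For $|x-y_n|\le K_0h$ the claim holds because $u_n-c_n$ is bounded. On the shell $(K_0-2)h\le|x-y_n|\le K_0h$, the function $\eps_n\Psi_+$ is bounded below by a positive constant. On the outer shell $\Psi_+\ge0$. So \eqref{eq:mono} and Lemma \ref{lem:barrier} give $u_n\le c_n+C\eps_n\Psi_+$ between the shells. Finally $\Psi_+\le C\Gamma$.

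(b) Consider any subsequence along which $c_n\to c$, $g(y_n)\to g_0$, and $u_n(y_n+hz)\to V$ as in Lemma \ref{lem:micro}. Then $\L_{g_0}V=0$. If $p<d$, part (a) gives $\limsup_{|z|\to\infty}V\le c$. The function $c+bU$ solves $\L_{c+b}(c+bU)=0$, and $g_0\le c+b$. So $V\le c+bU$ by the strong maximum principle. If $p=d$, then $V=g_0\le c+b$.

Fix $\beta>b$ with $\beta\ne0$. Let $\Psi$ be $\Psi_+$ or $\Psi_-$ according to the sign of $\beta$, so that $\beta\Psi$ is a strict supersolution. Locally uniformly in $z\ne0$,
\[\eps_n\Psi_\pm(hz)\to\kappa\Theta_\pm(z)\ \text{ if }p<d,\qquad\eps_n\Psi_\pm(hz)\to1\ \text{ if }p=d.\]
In the first case $U/(\kappa\Theta_\pm)\to1$ at infinity. So in both cases there is $K\ge K_0$ such that $u_n\le c_n+\beta\eps_n\Psi$ on the shell $(K-2)h\le|x-y_n|\le Kh$ for large $n$. On the outer shell $|\Psi|\le CR_n^{-\gamma}$. By \eqref{eq:mono},
\[u_n\le c_n+\beta\eps_n\Psi+C|\beta|\eps_nR_n^{-\gamma}\quad\text{for }Kh\le|x-y_n|\le R_n.\]
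Rescaling and sending $n\to\infty$ yields
\[v(z)\le\beta\Gamma(z)+C|\beta|\Big(1+\int_{|z|}^2t|\Gamma'(t)|\,dt\Big)\quad\text{for }0<|z|<1,\]
with $C$ independent of $\beta$. Now send $\beta\to b$.
\end{proof}

To sum the bound in (a) we use Lemma \ref{lem:sample}(i) on dyadic annuli, which gives
\begin{equation}\label{eq:sum}
\frac1n\sum_{x\in X_n\cap B(y,r)}\Gamma(\max\{|x-y|,h\})\le Cr^d\,\Gamma(r)\quad\text{for }h\le r\le r_0.
\end{equation}

\section{Convergence proof for finitely many labels}\label{sec:finite}

We first convert asymptotics at a pole into a flux. For the unweighted equation, results of this kind go back to Kichenassamy and V\'eron \cite{kv,kich}.

\begin{lemma}\label{lem:flux}
Let $w$ be a weak solution of \eqref{eq:plap} in $\T^d\setminus\O$. Suppose that near each $y\in\O$ the difference $w-b_y\Gamma(\cdot-y)$ is $o(\Gamma(\cdot-y))$ if $p<d$, and bounded if $p=d$. Then
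\begin{equation}\label{eq:flux}
-\div(f^2\psi(\nabla w))=\sum_{y\in\O}f(y)^2\psi(b_y)\delta_y.
\end{equation}
Moreover, the numbers $b_y$ determine $w$ up to an additive constant.
\end{lemma}
\begin{proof}
1. We claim that
\begin{equation}\label{eq:grad}
\psi(\nabla w(x))=\psi(b_y)\psi(\nabla\Gamma(x-y))+o(|x-y|^{1-d})\quad\text{as }x\to y.
\end{equation}
If $p<d$, then $r^\gamma w(y+rz)\to b_y\Gamma(z)$ locally uniformly in $z\neq0$ as $r\to0$. The gradients converge by (P1), which proves the claim.

If $p=d$, then $w(y+rz)-b_y\Gamma(r)$ is precompact in $C^1_{loc}(\R^d\setminus\{0\})$. Any limit $W$ is $d$-harmonic, $D=W-b_y\Gamma$ is bounded, and $|\nabla W|\le C/|z|$. Testing the difference of the two equations with $\chi^2D$ gives
\[\int\chi^2(|\nabla W|+|b_y\nabla\Gamma|)^{d-2}|\nabla D|^2\le C\int|z|^{2-d}|\nabla\chi|^2.\]
With logarithmic cutoffs $\chi$ the right side tends to zero. So $\nabla D=0$, and \eqref{eq:grad} follows.

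2. Let $\chi_r$ be a cutoff that vanishes within distance $r$ of $\O$, equals $1$ beyond distance $2r$, and has $|\nabla\chi_r|\le C/r$. Testing \eqref{eq:plap} with $\chi_r\phi$, for smooth $\phi$, and using \eqref{eq:grad} gives \eqref{eq:flux}.

Let $\tilde w$ be another solution with the same $b_y$. Test the difference of the equations with $\chi_r$ times the truncation of $w-\tilde w$ at heights $\pm M$. By \eqref{eq:grad}, the term containing $\nabla\chi_r$ tends to zero. Hence $\nabla w=\nabla\tilde w$ on $\{|w-\tilde w|<M\}$ for every $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Decrease $r_0$ so that the balls $B(y,2r_0)$, $y\in\O$, are disjoint. Let $c_n$ and $c_n+\omega_n$ be the minimum and maximum of $u_n$ on $\{\dist(x,\O)\ge r_0\}$. Lemma \ref{lem:match}(a), applied to $\pm u_n$, gives
\begin{equation}\label{eq:apriori}
|u_n(x)-c_n|\le\omega_n+C\eps_n\Gamma(\max\{|x-y|,h\})\quad\text{for }x\in B(y,r_0),\ y\in\O.
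\end{equation}

1. We claim that $\omega_n\le C\eps_n$. Suppose that $\omega_n/\eps_n\to\infty$ along a subsequence. By \eqref{eq:apriori} and Lemma \ref{lem:macro}, a further subsequence of $(u_n-c_n)/\omega_n$ converges to a bounded solution of \eqref{eq:plap} in $\T^d\setminus\O$. This solution has oscillation $1$ on $\{\dist(x,\O)\ge r_0\}$. But it is constant, by Lemma \ref{lem:flux} with all $b_y=0$.

2. By Step 1 and Lemma \ref{lem:macro}, every subsequence has a further subsequence along which $c_n\to c$ and $(u_n-c_n)/\eps_n$ converges locally uniformly to a solution $\tilde w$ of \eqref{eq:plap} in $\T^d\setminus\O$. Apply Lemma \ref{lem:match}(b) with $R_n=r_0$, to $u_n$ with level $c_n+\omega_n$ and to $-u_n$ with level $-c_n$. It shows that $\tilde w$ satisfies the hypothesis of Lemma \ref{lem:flux} with $b_y=g(y)-c$. Testing \eqref{eq:flux} with the constant $1$ gives
\[\sum_{y\in\O}f(y)^2\psi(g(y)-c)=0.\]
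Therefore $c=c_*$.

3. By \eqref{eq:apriori}, \eqref{eq:sum} and Lemma \ref{lem:sample}(i), we have $(\langle u_n\rangle-c_n)/\eps_n\to\int\tilde wf$. So $\langle u_n\rangle\to c_*$, and $(u_n-\langle u_n\rangle)/\eps_n$ converges to $w=\tilde w-\int\tilde wf$. This function has the stated properties, which determine it by Lemma \ref{lem:flux}. Hence the whole sequence converges.
\end{proof}

\section{Convergence proof for many labels}\label{sec:many}

In this section $p<d$, the hypotheses of Theorem \ref{thm:many} hold, and $s=s_n$. We call $\{x\in X_n:\dist(x,\O_n)\ge s/4\}$ the \emph{bulk}. The limit equation will appear at length scale $\ell_n$ and amplitude $a_n$, where
\[(\ell_n,a_n)=(1,\Lambda_n^{1/(p-1)})\ \text{ if }\Lambda<\infty,\qquad(\ell_n,a_n)=(\Lambda_n^{-1/p},1)\ \text{ if }\Lambda=\infty.\]
Let $\ell$ and $a$ be the limits of $\ell_n$ and $a_n$. Set $N=\ell_n/s$, and let $E=\eps_ns^{-\gamma}=\kappa(h/s)^\gamma$ be the signal of one label at distance $s$. From $E^{p-1}=\Lambda_ns^p$ and $a_n^{p-1}=\Lambda_n\ell_n^p$ we get $E=a_nN^{-p'}$. Since $a_n$ is bounded, $N^p\le C(s/h)^{d-p}$. We record that
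\begin{equation}\label{eq:scales}
N\to\infty,\qquad sN\le1,\qquad N(h/s)^{d-1}\to0,\qquad EN^{1/(p-1)}\to0.
\end{equation}

There are two new difficulties. First, the gradient produced by all the labels is typically much larger than $E/s$. The field of one label is then not radial at scale $s$, and we must show that its flux is unchanged. Second, a test function may touch $u_n$ only where the noise is atypical.

\subsection{A label in a strong field}

For a unit vector $e$, let $\Delta_e=\Delta+(p-2)\partial_e^2$ be the linearization of $\Delta_p$ at $e\cdot z$. Let $|z|_e^2=|z|^2-\frac{p-2}{p-1}(e\cdot z)^2$. Then
\[\Delta_e|z|_e^\alpha=\alpha(\alpha+d-2)|z|_e^{\alpha-2},\]
and the fundamental solution $G_e$ of $-\Delta_e$ is a positive multiple of $|z|_e^{2-d}$.

\begin{lemma}\label{lem:pole}
For every $b\in\R$ there is a $p$-harmonic function $V$ in $\R^d\setminus\{0\}$ such that $V-b\Gamma$ is bounded near $0$, and
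\[V(z)=e\cdot z+(\psi(b)+o(1))G_e(z)\quad\text{as }|z|\to\infty.\]
\end{lemma}
\begin{proof}
By symmetry we may assume $b>0$. As in \cite{cz}, the function $e\cdot z+b\Gamma$ is a supersolution. Indeed, $\Gamma''$ is the largest eigenvalue of $\nabla^2\Gamma$, and $\Delta\Gamma+(p-2)\Gamma''=0$.

Let $V_j$ be $p$-harmonic in $1/j<|z|<j$ with boundary values $e\cdot z+b\Gamma$. By comparison, $e\cdot z\le V_j\le e\cdot z+b\Gamma$, and $V_j\ge b\Gamma-C$ for $|z|\le1$. A subsequence converges to a function $V$ with the same bounds. The proof of \eqref{eq:flux} is local, so $-\Delta_pV=\psi(b)\delta_0$.

The difference $D=V-e\cdot z\ge0$ vanishes at infinity, and by (P1) so does $\nabla D$. For some $K$, the function $W=e\cdot z+G_e-|z|_e^{3/2-d}$ is a supersolution above $e\cdot z$ in $|z|\ge K$. This is because $\Delta_eW\le-c|z|^{-d-1/2}$, while $\cN W-\Delta_eW=O(|z|^{1-2d})$. For $R$ large, $V\le RW(\cdot/R)$ on $|z|=KR$, and hence outside this sphere. So $D\le CG_e$ near infinity.

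Now $\div(A\nabla D)=0$ away from $0$, where $A=\int_0^1\nabla\psi(e+t\nabla D)\,dt$ tends to $I+(p-2)e\otimes e$ at infinity. By the estimates of Caccioppoli and De Giorgi, the functions $R^{d-2}D(R\,\cdot)$ have subsequential limits as $R\to\infty$, locally uniformly and weakly in $H^1_{loc}(\R^d\setminus\{0\})$. Each limit is $\Delta_e$-harmonic and lies between $0$ and $CG_e$, so it equals $\beta G_e$ for some $\beta$. If $\chi\in C_c^\infty$ equals $1$ near $0$, then
\[\int A\nabla D\cdot\nabla(\chi(\cdot/R))=\int(\psi(\nabla V)-e)\cdot\nabla(\chi(\cdot/R))=\psi(b).\]
Passing to the limit gives $\beta=\psi(b)$.
\end{proof}

\begin{lemma}\label{lem:strong}
Let $y_n\in\O_n$, and let $Q_n\in\R^d$ satisfy $|Q_n|\to\infty$ and $|Q_n|^{p-1}\le CN$. Let $t_n$ be bounded. Assume that
\[e_n:=\frac{Q_n}{|Q_n|}\to e,\qquad2s\nabla\log f(y_n)\cdot\psi(Q_n)\to\lambda,\qquad g(y_n+sk)-t_n\to b_k\quad(k\in\Z^d).\]
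Suppose that
\[Y_n(z)=|Q_n|^{p-2}\Big(\frac{u_n(y_n+sz)-t_n}E-Q_n\cdot z\Big)\]
is bounded above at the bulk points of each bounded set. Then its upper limit $Y$ on $\R^d\setminus\Z^d$ is either identically $-\infty$, or belongs to $L^1_{loc}(\R^d)$ and satisfies
\begin{equation}\label{eq:linear}
-\Delta_eY\le\lambda+\sum_k\psi(b_k)\delta_k\quad\text{in the sense of distributions.}
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:scales}, $E|Q_n|\to0$, so all labels can be treated alike. We consider $k=0$. Fix $\beta>\psi(b_0)$, and let $\vartheta=|Q_n|^{-(p-1)/(d-1)}$. The field of the label and the background field are comparable at $|z|=\vartheta$. By \eqref{eq:scales}, $h/s\ll\vartheta\ll1$.

1. Define
\[\chi_n(z)=\beta G_{e_n}(z)-\vartheta^{1/2}|z|_{e_n}^{3/2-d}-C_0|z|^2.\]
We apply Lemma \ref{lem:cons}, at scale $s$, to $\psi(Q_n)\cdot z+\chi_n(z)$ in the annulus $K\vartheta\le|z|\le1/4$. For $K$ large, its gradient is $\vartheta^{1-d}(e_n+O((\vartheta/|z|)^{d-1}))$, and $|\nabla^i\chi_n|\le C|z|^{2-d-i}$ for $i=2,3$. Also $s\vartheta^{1-d}\le C$. So the value of $s^2L_n/(\sigma h^2)$ on this function is at most
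\[-c\Big(\frac\vartheta{|z|}\Big)^{1/2}|z|^{-d}-2dC_0+C_1\frac\vartheta{|z|}|z|^{-d}+C,\]
where $C_1$ depends on $\beta$ and $C_0$, but $C$ does not. This is negative if we choose $C_0$ large and then $K$ large.

Pick $b>b_0$ with $\psi(b)<\beta$, and let $V$ be given by Lemma \ref{lem:pole}. Increase $K$ so that
\begin{equation}\label{eq:VW}
V(\zeta)<W(\zeta):=e\cdot\zeta+\beta G_e(\zeta)-|\zeta|_e^{3/2-d}\quad\text{for }|\zeta|\ge K.
\end{equation}

2. Let $M_n$ be the maximum of $Y_n-\chi_n$ on $K\vartheta-2h/s\le|z|\le1/4+2h/s$. We claim that $M_n$ is bounded above. Suppose $M_n\to\infty$ along a subsequence. The outer shell lies in the bulk. So by Step 1 and \eqref{eq:mono}, the maximum is attained at points $z_n$ with $|z_n|/\vartheta\to K$. Set
\[c_n=t_n+E|Q_n|^{2-p}M_n,\qquad Z_n(\zeta)=\frac{u_n(y_n+s\vartheta\zeta)-c_n}{\eps_n(s\vartheta)^{-\gamma}}.\]
The denominator equals $E|Q_n|\vartheta$, which tends to zero, and
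\[Z_n(\zeta)=e_n\cdot\zeta+\vartheta^{d-2}(Y_n(\vartheta\zeta)-M_n).\]
Hence $Z_n\le W+o(1)$ on bounded subsets of $|\zeta|\ge K$, and $Z_n=W+o(1)$ at $z_n/\vartheta$. The latter also shows that $c_n$ is bounded.

Apply Lemma \ref{lem:match} with $R_n=Ks\vartheta$ and level $c_n+CE|Q_n|\vartheta\ge t_n$. It shows that $Z_n$ is locally bounded above in $\R^d\setminus\{0\}$, and that its upper limit satisfies $Z\le b_0\Gamma+o(\Gamma)$ near $0$. By Lemma \ref{lem:relaxed}, $Z$ is $p$-subharmonic. Since $Z-V\to-\infty$ at $0$ and $\limsup(Z-V)\le0$ at infinity, comparison gives $Z\le V$. But $Z\ge W$ at a limit point of $z_n/\vartheta$. This contradicts \eqref{eq:VW}.

3. By Step 2, $Y_n$ is locally bounded above in $\R^d\setminus\Z^d$, and $Y-\beta G_e(\cdot-k)$ is bounded above near $k$ for every $\beta>\psi(b_k)$. We repeat the proof of Lemma \ref{lem:relaxed}, applying Lemma \ref{lem:cons} to $\psi(Q_n)\cdot z+\chi(z)$ for a fixed smooth $\chi$. This shows that $-\Delta_eY\le\lambda$ off $\Z^d$ in the viscosity sense. Up to a quadratic polynomial and a linear change of variables, $Y$ is therefore subharmonic there, unless $Y\equiv-\infty$. A point is removable for subharmonic functions that are bounded above near it. So $-\Delta_eY\le\lambda+\beta\delta_k$ near $k$, and we send $\beta\to\psi(b_k)$.
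\end{proof}

\subsection{Two Liouville theorems}

For an integer $j\ge1$, split $\{-j^2,\dots,j^2-1\}^d$ into $(2j)^d$ cubes of $j^d$ lattice points, which we call \emph{$j$-blocks}. We identify a block with the union of the unit cubes centered at its points, and let $\Omega_j=(-j^2-\frac12,j^2-\frac12)^d$. A bounded family $(b_k)_{k\in\Z^d}$ has \emph{mean flux at most $F_0$} if, for all large $j$, the average of $\psi(b_k)$ over each $j$-block is at most $F_0$.

\begin{lemma}\label{lem:linL}
Let $(b_k)$ have mean flux at most $F_0$, and let $\delta>0$. There is no $W\in L^1_{loc}(\R^d)$ such that $W\le0$ on $\{\dist(z,\Z^d)>1/4\}$ and
\[-\Delta_eW\le\sum_k\psi(b_k)\delta_k-F_0-\delta.\]
\end{lemma}
\begin{proof}
By the maximum principle, such a $W$ satisfies $W\le CG_e(\cdot-k)$ in $B(k,1/3)$, uniformly in $k$. Let $\varrho$ be a smooth probability density that depends only on $|z|_e$ and is supported in $B(0,1/2)$. Let $R=j^2$ and $\varrho_R=R^{-d}\varrho(\cdot/R)$. Then $\int W\varrho_R\le C$.

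The function $H=G_e*(\varrho-\varrho_R)$ is smooth, nonnegative and supported in $\Omega_j$. It satisfies $H\le C(1+|z|)^{2-d}$, $|\nabla H|\le C(1+|z|)^{1-d}$ and $\int H\ge cR^2$. Testing with $H$ gives
\[\int W\varrho-C\le\sum_k\psi(b_k)H(k)-F_0\int H-\delta\int H.\]
The blocks within distance $j$ of the origin contribute $O(j^2)$ to the first two terms on the right. On each other block we replace $H$ by its average, at a total cost $O(jR)$. So the right side is at most $Cj^3-c\delta j^4$, which is impossible for large $j$.
\end{proof}

\begin{lemma}\label{lem:nonlinL}
Let $(b_k)$ have mean flux at most $-3\delta<0$, and let $\alpha>0$ satisfy $d(\alpha p')^{p-1}<\delta$. There is no $p$-subharmonic function $V$ in $\R^d\setminus\Z^d$ such that
\begin{enumerate}
\item[(i)] $V(z)\le(b_k+o(1))\Gamma(z-k)$ as $z\to k$, for every $k$;
\item[(ii)] $V(z)\le(\alpha+o(1))|z|^{p'}$ as $|z|\to\infty$ with $\dist(z,\Z^d)>1/4$.
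\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $V$ exists. Define $b_k'>b_k$ by $\psi(b_k')=\psi(b_k)+\delta$. Let $Z=\alpha_1|z|^{p'}$, with $\alpha_1>\alpha$ chosen so that $\Delta_pZ=d(\alpha_1p')^{p-1}=\delta$. Fix $\rho<1/8$. Let $\chi_k$ be a radial cutoff equal to $1$ on $B(k,\rho)$ and supported in $B(k,2\rho)$, with $|\nabla\chi_k|\le C/\rho$. Write $\Gamma_k=\Gamma(\cdot-k)$, $R=j^2$, and
\[W=Z+\sum_k\chi_k\big(Z(k)-Z+b_k'\Gamma_k\big).\]

1. We show that $W$ is almost a supersolution in $\Omega_j$. Define $H_0$ by
\[\psi(\nabla W)=\psi(\nabla Z)+\sum_k\psi(b_k')\chi_k\psi(\nabla\Gamma_k)+H_0.\]
In $B(k,\rho)$ the singular terms cancel, and $H_0=-\psi(\nabla Z)$. Outside $S=\bigcup_kB(k,2\rho)$ we have $H_0=0$. In the remaining annuli, $|\nabla W|\le CR^{1/(p-1)}+C_\rho$. Thus $|H_0|\le CR\mathbf 1_S$ in $\Omega_j$ for large $j$, with $C$ independent of $\rho$.

Let $0\le\zeta\in W_0^{1,p}(\Omega_j)$ vanish near $\Z^d$. Integrating by parts,
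\[\int\psi(\nabla W)\cdot\nabla\zeta=\int\theta\zeta+\int H_0\cdot\nabla\zeta,\qquad\theta=-\delta-\sum_k\psi(b_k')\,\psi(\nabla\Gamma_k)\cdot\nabla\chi_k.\]
Each $\psi(\nabla\Gamma_k)\cdot\nabla\chi_k$ has integral $1$. So $\theta$ has nonnegative mean on each $j$-block, and $|\theta|\le C_\rho$. The Poincar\'e inequality on each block gives
\begin{equation}\label{eq:almost}
\int\psi(\nabla W)\cdot\nabla\zeta\ge-\int H|\nabla\zeta|,\qquad H=CR\mathbf 1_S+C_\rho j.
\end{equation}

2. By (ii), there is $c_1>0$ independent of $\rho$ such that $V-W<-2c_1R^{p'}$ on $\partial\Omega_j$ for large $j$. By (i), $V-W\to-\infty$ at each $k$. So for $t\ge0$ the function
\[\zeta_t=(V-W+2c_1R^{p'}-t)_+\]
vanishes near $\partial\Omega_j$ and near $\Z^d$. On $\{\zeta_t>0\}$ the function $V$ is bounded below, so by (P2) we have $\zeta_t\in W^{1,p}_0(\Omega_j)$ and $\int\psi(\nabla V)\cdot\nabla\zeta_t\le0$. Subtracting \eqref{eq:almost} and using Young's inequality, we obtain
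\[\int|\nabla\zeta_t|^p\le C\int_{\{\zeta_t>0\}}H^{p'}\quad\text{for all }t\ge0.\]
By the Sobolev and H\"older inequalities, $I(t)=\int\zeta_t$ then satisfies
\[I(t)\le C\|H\|_{L^d(\Omega_j)}^{1/(p-1)}\,(-I'(t))^{1+\frac{p-2}{d(p-1)}}\quad\text{for a.e. }t.\]
Integrating this inequality, as in Stampacchia's method \cite{stamp}, gives
\[\operatorname{ess\,sup}\zeta_0\le C\|H\|_{L^d(\Omega_j)}^{1/(p-1)}|\Omega_j|^{\frac{p-2}{d(p-1)}}\le CR\,(\rho R+C_\rho j)^{1/(p-1)}.\]
This is at most $c_1R^{p'}$ if $\rho$ is small and $j$ is large. Hence $V\le Z-c_1R^{p'}$ almost everywhere in $\Omega_j\setminus S$. Sending $j\to\infty$ contradicts the fact that $V$ is finite almost everywhere.
\end{proof}

\subsection{The limit equation}

Let $F(x,t)=\int\psi(t'-t)\,d\nu_x(t')$. This function is continuous and strictly decreasing in $t$. The three limits in Theorem \ref{thm:many} are characterized by
\begin{equation}\label{eq:EL}
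\int f^2F(x,u_0)\,dx=0,\qquad-\div(f^2\psi(\nabla u_\Lambda))=\Lambda f^2F(x,u_\Lambda),\qquad F(x,u_\infty(x))=0.
\end{equation}
All of them are continuous, with values in $[-1,1]$.

Fix $x^0\in\T^d$. Given $t\in[-2,2]$ and $\delta>0$, call a label $y$ \emph{$j$-bad} if the average of
\[\psi(g(y+sk)-t)-F(y+sk,t)\]
over $k$ in some $j$-block exceeds $\delta$ in absolute value. By Hoeffding's inequality, for large $n$ this has probability at most $\pi_j=2(2j)^de^{-c\delta^2j^d}$, and $\sum_j\pi_j<\infty$. The event involves only labels within distance $Cj^2s$ of $y$. Since $N\to\infty$, the variance of the fraction of $j$-bad labels in $B(x^0,R\ell_n)$ tends to zero. By a diagonal argument, every subsequence has a further subsequence along which, almost surely,
\begin{equation}\label{eq:good}
\limsup_{n\to\infty}N^{-d}\,\#\{j\text{-bad labels in }B(x^0,R\ell_n)\}\le CR^d\pi_j
\end{equation}
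for all integers $j,R\ge1$ and all rational $t,\delta$. We fix such a subsequence and such a realization. Note that \eqref{eq:good} then holds for $-g$ as well.

Let $f_0(z)=f(x^0+\ell z)$ and $\cD\phi=f_0^{-2}\div(f_0^2\psi(\nabla\phi))$.

\begin{proposition}\label{prop:limit}
Let $c_n\to c$. Suppose that the functions $v_n(z)=(u_n(x^0+\ell_nz)-c_n)/a_n$, restricted to the bulk, are uniformly bounded above. Then their upper limit $v$ is a viscosity subsolution of
\[-\cD v=F(x^0+\ell z,c+av)\quad\text{in }\R^d.\]
\end{proposition}

The proof slides a family of test functions, and shows that they touch $v_n$ near a positive fraction of the labels. One of these labels must be typical. This is modeled on the use of the Alexandrov--Bakelman--Pucci estimate in \cite{csw,savin}.

\begin{proof}
Let $v-\phi$ have a finite strict local maximum at $z_0$. Put $x_*=x^0+\ell z_0$, $t_*=c+av(z_0)$ and $F_*=F(x_*,t_*)$. Suppose that $-\cD\phi(z_0)>F_*+5\delta$ for a rational $\delta>0$. Choose a rational $t\in[-2,t_*)$ with $F(x_*,t)<F_*+\delta$.

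1. \emph{The test functions.} For small $\xi\in\R^d$ let
\[\phi_\xi(z)=\begin{cases}\phi(z)+\xi\cdot z,&\text{if }\nabla\phi(z_0)\ne0,\\ \alpha|z-z_0-\xi|^{p'},&\text{if }\nabla\phi(z_0)=0.\end{cases}\]
In the second case $F_*<-5\delta$, and $\psi(\nabla\phi_\xi)=(\alpha p')^{p-1}(z-z_0-\xi)$. We take $\alpha>0$ with $d(\alpha p')^{p-1}<\delta$. In both cases $-\cD\phi_0(z_0)>F_*+4\delta$. Since $p'<2$, in both cases $z_0$ is the strict maximum of $v-\phi_0$ in a small closed ball $B$ around $z_0$.

Pass to a subsequence along which $v_n(z_n)\to v(z_0)$ for some $z_n\to z_0$. Let $z_{n,\xi}$ maximize $v_n-\phi_\xi$ over the bulk points in $B$. Let $x_{n,\xi}=x^0+\ell_nz_{n,\xi}$, and let $y_{n,\xi}$ be a nearest label. As $n\to\infty$ and $\xi\to0$, we have $z_{n,\xi}\to z_0$ and $v_n(z_{n,\xi})\to v(z_0)$. So there is $\rho>0$ such that, for $|\xi|\le\rho$ and large $n$, the point $z_{n,\xi}$ stays away from $\partial B$ and
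\begin{equation}\label{eq:contact}
u_n(x_{n,\xi})>t,\qquad F(x_{n,\xi},t)<F_*+\delta,\qquad-\cD\phi_\xi(z_{n,\xi})>F_*+4\delta.
\end{equation}
In the first case we may also assume that $|\nabla\phi_\xi(z_{n,\xi})|$ is bounded away from zero.

2. \emph{Blow-up at contact points.} Given $|\xi_n|\le\rho$, write $x_n=x_{n,\xi_n}$, $y_n=y_{n,\xi_n}$, and
\[\hat z_n=\frac{x_n-y_n}s,\qquad V_n(z)=\frac{u_n(y_n+sz)-u_n(x_n)}E,\qquad Q_n=N^{\frac1{p-1}}\nabla\phi_{\xi_n}(z_{n,\xi_n}).\]
Then $|Q_n|^{p-1}\le CN$. Since $E=a_nN^{-p'}$, at the bulk points of any bounded set we have
\begin{equation}\label{eq:touch}
V_n(z)\le N^{p'}\Big[\phi_{\xi_n}\Big(z_{n,\xi_n}+\frac{z-\hat z_n}N\Big)-\phi_{\xi_n}(z_{n,\xi_n})\Big]=:Q_n\cdot(z-\hat z_n)+P_n(z).
\end{equation}
In the second case the right side is $\alpha|z-\hat\xi_n|^{p'}-\alpha|\hat z_n-\hat\xi_n|^{p'}$, where $|\hat z_n-\hat\xi_n|$ is a fixed multiple of $|Q_n|^{p-1}$. In the first case $|Q_n|^{2-p}$ is comparable to $N^{p'-2}$. So in both cases Taylor's theorem gives
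\begin{equation}\label{eq:Pn}
|P_n|\le C_R(1+|Q_n|)^{2-p}\quad\text{in }B(0,R).
\end{equation}
Along a subsequence, $\hat z_n\to\hat z\notin\Z^d$ and $g(y_n+sk)-u_n(x_n)\to b_k$ for all $k$.

Suppose that $|Q_n|\to\infty$. After passing to a further subsequence, Lemma \ref{lem:strong} applies with $t_n=u_n(x_n)-EQ_n\cdot\hat z_n$. Here
\[Y_n=|Q_n|^{p-2}\big(V_n-Q_n\cdot(z-\hat z_n)\big),\]
so $Y(\hat z)\ge0$. Therefore $Y$ is locally integrable and satisfies \eqref{eq:linear}. We may also assume that $|Q_n|^{p-2}P_n$ converges locally uniformly to a quadratic polynomial $P$. Its Hessian is the limit of $|\nabla\phi_{\xi_n}|^{p-2}\nabla^2\phi_{\xi_n}$ at $z_{n,\xi_n}$. Since $s\psi(Q_n)=\ell_n\psi(\nabla\phi_{\xi_n}(z_{n,\xi_n}))$, we obtain
\begin{equation}\label{eq:YP}
Y\le P\ \text{ on }\{\dist(z,\Z^d)>1/4\},\qquad\Delta_eP+\lambda=\lim\cD\phi_{\xi_n}(z_{n,\xi_n})\le-F_*-4\delta.
\end{equation}

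3. \emph{There are many contact points.} We claim that there is $K$ such that, for large $n$,
\begin{equation}\label{eq:kink}
y_{n,\xi}=y_{n,\xi'}\quad\text{implies}\quad|\xi-\xi'|\le K/N.
\end{equation}
Otherwise, along a subsequence, there are $\xi_n,\xi_n'$ with the same label and $N|\xi_n-\xi_n'|\to\infty$. We use primes for the objects attached to $\xi_n'$, and assume $|Q_n|\ge|Q_n'|$. The two contact points are within $C/N$ of each other. So for both families
\[C|Q_n|^{p-2}|Q_n-Q_n'|\ge|\psi(Q_n)-\psi(Q_n')|\ge C^{-1}N|\xi_n-\xi_n'|-C\longrightarrow\infty.\]
In particular $|Q_n|\to\infty$. Considering the cases $|Q_n'|\ge|Q_n|/2$ and $|Q_n'|<|Q_n|/2$, we also see that $(1+|Q_n'|)^{2-p}=o(|Q_n-Q_n'|)$.

Use \eqref{eq:touch} for $\xi_n$ at the point $\hat z_n'$, and for $\xi_n'$ at the point $z$. With \eqref{eq:Pn}, this gives
\[V_n(z)-Q_n\cdot(z-\hat z_n)\le(Q_n'-Q_n)\cdot(z-\hat z_n')+o(|Q_n-Q_n'|)\]
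at the bulk points of any bounded set. Along a subsequence, $\hat z_n'$ and the direction of $Q_n'-Q_n$ converge. Then $Y=-\infty$ on the part of a half-space where $\dist(z,\Z^d)>1/4$. This contradicts Step 2, and proves \eqref{eq:kink}.

4. \emph{A typical contact point.} By \eqref{eq:kink}, there are at least $(\rho N/K)^d$ distinct labels $y_{n,\xi}$. They all lie in $B(x^0,R\ell_n)$ for a fixed integer $R$. Choose $J$ so that $CR^d\sum_{j\ge J}\pi_j<(\rho/K)^d$, with $C$ as in \eqref{eq:good}. For each $J'$ and all large $n$, one of these labels is not $j$-bad for any $J\le j\le J'$. Letting $J'$ grow slowly with $n$, we find $\xi_n$ such that, for each $j\ge J$, the label $y_{n,\xi_n}$ is eventually not $j$-bad.

We apply Step 2 to this sequence. By the first two inequalities in \eqref{eq:contact}, $(b_k)$ has mean flux at most $F_*+2\delta$.

5. \emph{The contradiction.} If $|Q_n|\to\infty$ along a subsequence, then \eqref{eq:linear} and \eqref{eq:YP} give
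\[-\Delta_e(Y-P)\le\sum_k\psi(b_k)\delta_k-F_*-4\delta.\]
So $W=Y-P$ contradicts Lemma \ref{lem:linL}.

Otherwise $Q_n$ is bounded. This can happen only in the second case of Step 1, where $F_*+2\delta<-3\delta$. Apply Lemma \ref{lem:match} at each label $y_n+sk$, with $R_n=s/4$ and level $u_n(x_n)+C_kE$. It shows that $V_n$ is locally bounded above off $\Z^d$, and that its upper limit $V$ satisfies (i) of Lemma \ref{lem:nonlinL}. Condition (ii) follows from \eqref{eq:touch}, since $\hat\xi_n$ is bounded. As $V(\hat z)\ge0$, Lemma \ref{lem:relaxed} and (P2) show that $V$ is $p$-subharmonic. This contradicts Lemma \ref{lem:nonlinL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many}]
To prove convergence in probability it suffices to work along subsequences on which \eqref{eq:good} holds. We prove upper bounds; the lower bounds follow by replacing $g$ with $-g$. When $\Lambda<\infty$ we take $x^0=0$.

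1. Let $0<\Lambda<\infty$. By Proposition \ref{prop:limit} with $c_n=0$, the upper limit $\bar u$ of $u_n$ on the bulk is a viscosity subsolution of the second equation in \eqref{eq:EL}. Lemma \ref{lem:weaktest} gives a maximum point of $\bar u-u_\Lambda$ where $F(x,\bar u)\ge F(x,u_\Lambda)$. Hence $\bar u\le u_\Lambda$ everywhere.

2. Let $\Lambda=0$. Let $c_n$ be the maximum of $u_n$ on the bulk, and suppose that $c_n\to c>u_0$ along a subsequence. Proposition \ref{prop:limit} gives a viscosity subsolution $v$ of $-\div(f^2\psi(\nabla v))=f^2F(x,c)$ on $\T^d$, with $\max v=0$. Since $\int f^2F(x,c)\,dx<0$, the function
\[\theta=f^2F(\cdot,c)-\int f^2F(x,c)\,dx\]
is strictly larger than $f^2F(\cdot,c)$. It has mean zero, so $-\div(f^2\psi(\nabla Z))=\theta$ has a weak solution on $\T^d$. This contradicts Lemma \ref{lem:weaktest}.

3. Steps 1 and 2 give uniform convergence on the bulk when $\Lambda<\infty$. Apply Lemma \ref{lem:match}(a) with $R_n=s/4$ to $\pm u_n$. By \eqref{eq:sum}, the singular terms contribute at most $Cns^dE$ to the sum of $|u_n-u_\Lambda|$ over each ball $B(y,s/4)$. Since $E\to0$, the theorem follows for $\Lambda<\infty$.

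4. Let $\Lambda=\infty$, fix $x^0$, and take $c_n=0$. Then $v$ is a bounded viscosity subsolution of $-\Delta_pv=F(x^0,v)$ in $\R^d$. Touching $v$ from above by $\epsilon(1+|z|^2)^{1/2}$ plus a constant, and sending $\epsilon\to0$, gives $F(x^0,\sup v)\ge0$. So $v\le u_\infty(x^0)$. As in Step 3, we conclude that
\[I_n(x^0):=\frac1{n\ell_n^d}\sum_{x\in X_n\cap B(x^0,\ell_n)}|u_n(x)-u_\infty(x)|\longrightarrow0\]
in probability, for each $x^0$. By Lemma \ref{lem:sample}(i), $I_n$ is uniformly bounded. So the expectation of $\int I_n(x^0)\,dx^0$ over the labels tends to zero. This integral is a fixed multiple of $\frac1n\sum_{x\in X_n}|u_n(x)-u_\infty(x)|$.
\end{proof}

\appendix
\section{The constant for the graph Laplacian}

We verify the prediction of \cite{cst,ccts} in our setting.

\begin{proposition}
Let $p=2\le d$, and let $\O\neq\varnothing$ and $g$ be fixed. With probability one,
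\[\max_{x\in X_n}\Big|u_n(x)-\frac{\sum_{y\in\O}f(y)g(y)}{\sum_{y\in\O}f(y)}\Big|\longrightarrow0.\]
\end{proposition}
\begin{proof}
The function $u_n$ minimizes $J(u)=\sum_{x,y}w_n(x,y)(u(x)-u(y))^2$ subject to the labels. Comparison with the function that vanishes on $X_n$ gives $J(u_n)\le Cnh^d$.

Split $\T^d$ into cubes of side $1/\lceil2d/h\rceil$. The number of samples in each cube is comparable to $nh^d$, and $w_n\ge1$ between points in equal or adjacent cubes. The Poincar\'e inequality on the periodic lattice of cubes therefore gives
\[\sum_{x\in X_n}(u_n(x)-\langle u_n\rangle)^2\le\frac{CJ(u_n)}{nh^{d+2}}\le\frac C{h^2}.\]
Each $u_n(x)$, $x\in X_n$, is a weighted average of its neighbors. By the Cauchy--Schwarz inequality, $\max_{X_n}|u_n-\langle u_n\rangle|\le C(nh^{d+2})^{-1/2}\to0$.

Finally, summing $d_n(x)L_nu_n(x)=0$ over $X_n$ gives
\[\sum_{y\in\O}\sum_{x\in X_n}w_n(x,y)(g(y)-u_n(x))=0.\]
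We divide by $nh^d$ and use Lemma \ref{lem:sample}(i) to get $\sum_{y\in\O}f(y)(g(y)-\langle u_n\rangle)\to0$.
\end{proof}

\end{document}
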